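\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}

\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\E{\mathbb{E}}

\begin{document}

\title{Ergodic log-limits, polarization and primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy's log-limits of sparse bipartite graphs form a compact convex set, whose extreme points are called ergodic. We develop the ergodic theory of this space. Our main tool is a polarization process on graphs with two terminals, which gives a general criterion for ergodicity. We show that an edge-vertex transitive graph is ergodic if its vertex stabilizers are maximal subgroups, and we determine exactly which limits of sparse random graphs are ergodic. We prove that a generic log-limit is ergodic and that ergodic decompositions are not unique. Finally, we show that the four-cycle does not characterize quasi-randomness, and we prove a counting lemma, valid at every edge density, in which one complete bipartite graph controls all bipartite graphs of smaller degree. These results answer both of Szegedy's questions on quasi-random limits.
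\end{abstract}

\section{Introduction}

Dense graph limit theory \cite{LSz} records the homomorphism densities $t(H,G)$ of a large graph $G$. If $G$ is sparse then these numbers are close to zero, and what remains meaningful is their order of magnitude. Szegedy \cite{Sz} built a limit theory on this observation. He represents a bipartite graph $G$ by the function
$$h_G(H)=\log t(H,G)/\log t(P_1,G),$$
where $P_1$ is the single edge and $H$ runs through all bipartite graphs. The closure $\cL$ of the set of these functions is the {\bf log-limit space}. It is compact and, thanks to the tensor product, convex. Its extreme points are called {\bf ergodic}.

Ergodic elements are the building blocks of the theory. An inequality that is linear in the logarithms of densities holds in all graphs if and only if it holds for the ergodic elements. In particular, the best exponent $c(H)$ in $t(H,G)\geq t(P_1,G)^{c(H)}$ is attained at one of them. Ergodicity is also a rigidity property. If $G_n\times G'_n$ converges to an ergodic limit and the factors have comparable logarithmic edge densities, then both factors converge to that limit.

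Sidorenko \cite{Sid} conjectured that $c(H)$ is the number of edges of $H$, which is its value at the limit of dense random graphs. This was recently disproved \cite{OAI}, so random graphs are not always the optimizers, and their position in $\cL$ calls for a different description. The limits of sparse random graphs form a family $R(\beta,\alpha)$, where $\beta$ is a sparsity exponent and $\alpha$ measures the balance of the two classes. Szegedy asked whether they are ergodic \cite[Question 3]{Sz}, and whether their mixtures are characterized by the four-cycle \cite[Question 2]{Sz}. Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison \cite{BFHL} answered his related Question 4 by showing that finite projective planes converge to a member of this family. Extreme rays of finite dimensional analogues of $\cL$ have been computed for special families of graphs \cite{BRST,BR}. We are not aware of an earlier general criterion for ergodicity in $\cL$ itself.

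The difficulty is that ergodicity concerns all test graphs at once. We must show that every summand of a given limit takes the prescribed value on every $H$, although no sharp lower bound for the density of a general $H$ is available. We get around this by writing $h(H)$ as a sum of {\bf heights} of symmetric graphs with two terminals. Such a graph can be doubled in series or in parallel, and the two resulting heights average to the original one. Random doubling therefore gives a bounded martingale. If the martingale can only stop at the two ends of its range then the limit is ergodic (theorem \ref{criterion}). This mechanism is borrowed from Ar\i kan's channel polarization \cite{Ar}.

In a transitive graph the martingale can only stop at invariant equivalence relations. This leads to the following link with group theory (theorem \ref{finite}).

\medskip
{\it An edge-vertex transitive graph is ergodic if the stabilizers of the two ends of an edge are maximal subgroups. If altogether $s$ subgroups lie strictly between these stabilizers and the whole group, then the graph is a convex combination of at most $s+1$ ergodic elements.}
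\medskip

For random graphs the criterion gives a complete answer to Question 3 (theorem \ref{random}).

\medskip
{\it The limit $R(\beta,\alpha)$ is ergodic if and only if $\beta\geq\max(\alpha,1-\alpha)$.}
\medskip

The answer to Question 2 is negative, even for ergodic limits (proposition \ref{fourcycle}). However, the theorem of Chung, Graham and Wilson \cite{CGW} does have a logarithmic counterpart. If $K_{k,k}$ has the random exponent then so does every bipartite graph of maximum degree less than $k$, and the error is linear in the excess of $K_{k,k}$ (theorem \ref{counting}). Every failure of Sidorenko's inequality is thus paid for by a surplus of small complete bipartite graphs.

One might hope from these examples that the ergodic elements can be listed. Our last result (theorems \ref{dense} and \ref{notsimplex}) shows that they are in fact everywhere.

\medskip
{\it The ergodic elements form a dense $G_\delta$ subset of $\cL$. Every log-limit is the barycenter of a probability measure on them, but this measure is in general not unique.}
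\medskip

Thus $\cL$ shares the best known feature of the Poulsen simplex \cite{Po} without being a simplex. We stress that our results are structural. They do not determine any new value of $c(H)$, and that problem remains open.

\section{Homomorphism densities and the log-limit space}

We work in the bipartite setting of \cite{Sz}. A graph is an element of the set $\cB$ of finite simple graphs $H$ with two labeled vertex classes $V_1(H)$ and $V_2(H)$, such that every edge joins the two classes. We write $v_i(H)=|V_i(H)|$, $v(H)=v_1(H)+v_2(H)$, and $e(H)$ for the number of edges. The graph $K_{a,b}$ has $a$ vertices in the first class. Maps between graphs preserve the classes, and parallel edges created by identifying vertices are merged. The disjoint union of $F$ and $F'$ is $F+F'$, and $nF$ consists of $n$ disjoint copies of $F$.

Let $t(H,G)$ be the probability that a random map from $V(H)$ to $V(G)$ is a homomorphism, and let $d(H,G)=-\log t(H,G)$. If $G$ is neither empty nor complete then $h_G(H)=d(H,G)/d(P_1,G)$. The closure $\cL$ of these functions in $\mathbb{R}^{\cB}$ is compact and convex \cite[Lemmas 4.2 and 4.3]{Sz}. It contains the function $e$, which is the limit of dense random graphs. Every $h\in\cL$ is non-negative, additive on disjoint unions and monotone under adding edges. It vanishes on graphs without edges and satisfies $h(P_1)=1$.

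A {\bf weighted graph} is a function $U:V_1\times V_2\to[0,1]$ on a product of two finite probability spaces. Its densities are limits of densities of graphs \cite{LSz}, so $h_U\in\cL$ whenever $0<t(P_1,U)<1$.

For $h\in\cL$ let
$$\cD(h)=\{g\in\mathbb{R}^{\cB}~|~h+g\in\cL,~h-g\in\cL\}.$$
This set is convex and symmetric, and $h$ is ergodic if and only if $\cD(h)=\{0\}$. A linear inequality that holds for every $h_G$ holds on $\cL$. If it is an equality for $h$, then it is an equality for $h\pm g$ for all $g\in\cD(h)$.

We write $F\vee F'$ for a graph obtained from $F+F'$ by identifying a root vertex of $F$ with a root vertex of $F'$ in the same class.

\begin{definition} An element $h\in\cL$ is {\bf regular} if $h(F\vee F')=h(F)+h(F')$ for all $F,F'$ and all choices of roots.
\end{definition}

If the automorphism group of $G$ is transitive on both classes then $h_G$ is regular, since the density of a rooted graph does not depend on the image of the root.

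\begin{lemma}\label{regular} If $h$ is regular and $g\in\cD(h)$ then $h+g$ and $h-g$ are regular.
\end{lemma}

\begin{proof} By the Cauchy--Schwarz inequality, every $f\in\cL$ satisfies
$$f(F\vee F)\leq 2f(F),\qquad f(F\vee F)+f(F'\vee F')\leq 2f(F\vee F').$$
These are equalities for $h$, and hence for $h\pm g$. The equalities together give regularity.
\end{proof}

\section{Links and polarization}

For $S\subseteq V(F)$ let $D_SF$ be obtained from two copies of $F$ by identifying the two copies of each vertex in $S$.

\begin{definition} A {\bf link} of class $i$ is a triple $J=(F,S,u)$ with $S\subseteq V(F)$ and $u\in V_i(F)\setminus S$. Put $H_J=D_SF$ and $H_J^\circ=D_{S\cup\{u\}}F$. The two copies $u,u'$ of $u$ in $H_J$ are its {\bf terminals}, and $H_J^\circ$ arises by identifying them. The {\bf height} of $J$ with respect to a function $f:\cB\to\mathbb{R}$ is
$$\sigma_f(J)=f(H_J)-f(H_J^\circ).$$
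\end{definition}

List the vertices of $F$ as $u_1,\dots,u_m$. Since $D_\emptyset F=2F$ and $D_{V(F)}F=F$, every $f$ that is additive on disjoint unions satisfies the chain rule
\begin{equation}\label{chain}
f(F)=\sum_{j=1}^m\sigma_f\bigl(F,\{u_1,\dots,u_{j-1}\},u_j\bigr).
\end{equation}
In particular, such a function is determined by its heights.

Given a graph $G$, let $t_F(x_S,x)$ be the probability that a random map from $F$ to $G$ is a homomorphism, conditioned on sending $S$ to $x_S$ and $u$ to $x$. The {\bf kernel} of $J$ is
$$W_J(x,x')=\E_{x_S}\,t_F(x_S,x)\,t_F(x_S,x')\qquad (x,x'\in V_i(G)).$$
It is non-negative and positive semidefinite. For independent uniform $x,x'$ we have $t(H_J,G)=\E W_J(x,x')$ and $t(H_J^\circ,G)=\E W_J(x,x)$.

The {\bf parallel product} of two links $J=(F,S,u)$ and $J'=(F',S',\tilde u)$ of the same class is $J\circ J'=(F\vee F',S\sqcup S',u)$, where $u$ is identified with $\tilde u$. Its kernel is the pointwise product $W_JW_{J'}$. The {\bf series square} of $J$ is $J^*=(H_J,\{u'\},u)$. Directly from the definitions,
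\begin{equation}\label{ident}
H^\circ_{J\circ J'}=H^\circ_J\vee H^\circ_{J'},\qquad H_{J^*}=H_J\vee H_J,\qquad H^\circ_{J^*}=H_{J\circ J}.
\end{equation}
The {\bf path link} of class $i$ is $(P_1,\{z\},u)$, where $u$ is the endpoint in class $i$ and $z$ is the other endpoint.

\begin{lemma}\label{heights} If $h$ is regular then the path links have height $1$, and for links $J,J'$ of the same class
$$\sigma_h(J)\geq 0,\qquad \sigma_h(J\circ J')\geq\sigma_h(J),\qquad \sigma_h(J\circ J)+\sigma_h(J^*)=2\sigma_h(J).$$
\end{lemma}

\begin{proof} The height of a path link is $h(P_1\vee P_1)-h(P_1)=1$. Positive semidefiniteness gives $2W_J(x,x')\leq W_J(x,x)+W_J(x',x')$, and averaging proves $\sigma_h(J)\geq0$. Apply the same bound to $W_{J'}$, multiply by $W_J(x,x')$ and average. This gives $t(H_{J\circ J'},G)\leq t(H_J\vee H^\circ_{J'},G)$ for every $G$. Hence
$$h(H_{J\circ J'})\geq h(H_J)+h(H^\circ_{J'}).$$
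Subtracting $h(H^\circ_{J\circ J'})=h(H_J^\circ)+h(H^\circ_{J'})$ proves the second inequality. Finally, (\ref{ident}) shows that $\sigma_h(J\circ J)=h(H_{J\circ J})-2h(H_J^\circ)$ and $\sigma_h(J^*)=2h(H_J)-h(H_{J\circ J})$.
\end{proof}

Applying this lemma to $h+g$ and $h-g$, which are regular by lemma \ref{regular}, we get the following.

\begin{lemma}\label{perturb} Let $h$ be regular and $g\in\cD(h)$. Then $\sigma_g$ vanishes on the path links and satisfies $\sigma_g(J\circ J)+\sigma_g(J^*)=2\sigma_g(J)$. Furthermore $|\sigma_g(J)|\leq\sigma_h(J)$, and
\begin{equation}\label{lip}
|\sigma_g(J)-\sigma_g(J')|\leq 2\sigma_h(J\circ J')-\sigma_h(J)-\sigma_h(J')
\end{equation}
for links of the same class.
\end{lemma}

\begin{proof} Only (\ref{lip}) needs a comment. The second inequality of lemma \ref{heights} for $h\pm g$ says that $|\sigma_g(J\circ J')-\sigma_g(J)|\leq\sigma_h(J\circ J')-\sigma_h(J)$. Add this to the same inequality with $J$ and $J'$ exchanged.
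\end{proof}

The {\bf polarization process} started at $J$ is the random sequence $J_0=J,J_1,J_2,\dots$ in which $J_{n+1}$ is $J_n\circ J_n$ or $J_n^*$, according to a fair coin. Let $r_i(h)$ be the supremum of $\sigma_h$ over the links of class $i$. If $h$ is regular then $r_i(h)\geq1$. If in addition $r_i(h)$ is finite, then $\sigma_h(J_n)$ and $\sigma_g(J_n)$ are bounded martingales for every $g\in\cD(h)$. In particular $\sigma_h(J_n)$ converges almost surely. The absolute value of its $n$-th step does not depend on the coin, and so
\begin{equation}\label{stop}
\sigma_h(J_n\circ J_n)-\sigma_h(J_n)\longrightarrow 0\quad\mbox{almost surely.}
\end{equation}

\begin{definition} A regular element $h$ is {\bf primitive} if, for $i=1,2$, the number $r_i(h)$ is finite and for every $\epsilon>0$ there is $\eta>0$ such that
$$\epsilon\leq\sigma_h(J)\leq r_i(h)-\epsilon\quad\Longrightarrow\quad\sigma_h(J\circ J)\geq\sigma_h(J)+\eta$$
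for all links $J$ of class $i$.
\end{definition}

\begin{theorem}\label{criterion} Every primitive element of $\cL$ is ergodic.
\end{theorem}

\begin{proof} Let $h$ be primitive and $g\in\cD(h)$. Fix a class $i$ and put $r=r_i(h)$. By (\ref{lip}),
$$|\sigma_g(J)-\sigma_g(J')|\leq(r-\sigma_h(J))+(r-\sigma_h(J')).$$
Consequently $\sigma_g(J)$ tends to a limit $\lambda$ as $\sigma_h(J)\to r$. It tends to $0$ as $\sigma_h(J)\to0$, because $|\sigma_g|\leq\sigma_h$.

Start the polarization process at an arbitrary link $J$ of class $i$. By (\ref{stop}) and primitivity, the limit of $\sigma_h(J_n)$ is almost surely $0$ or $r$. Since this is a bounded martingale, the limit is $r$ with probability $\sigma_h(J)/r$. Thus $\sigma_g(J_n)$ tends to $\lambda$ with this probability and to $0$ otherwise. It is also a bounded martingale, so
$$\sigma_g(J)=\lambda\,\sigma_h(J)/r.$$
Evaluating at the path link gives $\lambda=0$. Hence all heights of $g$ vanish, and $g=0$ by (\ref{chain}).
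\end{proof}

\section{Edge-vertex transitive graphs}

Let $T_1,T_2$ be subgroups of a finite group $\Gamma$. The graph $\mathcal{G}(\Gamma,T_1,T_2)$ has vertex classes $\Gamma/T_1$ and $\Gamma/T_2$ and edges $(\gamma T_1,\gamma T_2)$ for $\gamma\in\Gamma$. These are exactly the edge-vertex transitive graphs \cite[Lemma 3.1]{Sz}.

Suppose that a group acts on a graph $G$ and is transitive on both classes. Put $L=d(P_1,G)$. The kernel $W_J$ is invariant, so its diagonal is a positive constant. Dividing by this constant gives a kernel $w_J$ with values in $[0,1]$. Writing $\overline{w}$ for the mean of a kernel $w$, we have
\begin{equation}\label{kernel}
\sigma_{h_G}(J)=-\log(\overline{w_J})/L,\qquad w_{J\circ J'}=w_Jw_{J'},\qquad \overline{w_J}\geq1/v_i(G).
\end{equation}

\begin{theorem}\label{finite} Suppose that $G=\mathcal{G}(\Gamma,T_1,T_2)$ is not complete. Let $s_i$ be the number of subgroups $T$ with $T_i<T<\Gamma$, both inclusions being strict. Then $h_G$ is a convex combination of at most $s_1+s_2+1$ ergodic elements. In particular $h_G$ is ergodic if $T_1$ and $T_2$ are maximal subgroups.
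\end{theorem}

\begin{proof} Put $h=h_G$ and fix a class $i$. The kernels $w_J$ lie in the compact set of invariant positive semidefinite kernels on $\Gamma/T_i$ with values in $[0,1]$ and diagonal $1$. If such a kernel satisfies $\overline{w^2}=\overline{w}$ then its values are $0$ and $1$. Being a Gram matrix of unit vectors, it is then the indicator of an invariant equivalence relation. These relations correspond to the subgroups between $T_i$ and $\Gamma$, so they form a set $\Pi$ of size $s_i+2$. By (\ref{stop}), (\ref{kernel}) and compactness, the distance from $w_{J_n}$ to $\Pi$ tends to $0$ almost surely in every polarization process.

Let $g\in\cD(h)$ and $\pi\in\Pi$. If $w_J$ and $w_{J'}$ tend to $\pi$ then so does $w_Jw_{J'}$, and the right side of (\ref{lip}) tends to $0$. Therefore $\sigma_g(J)$ has a limit $\lambda_g(\pi)$ as $w_J\to\pi$. If $\pi$ is not in the closure of the set of kernels $w_J$ then we put $\lambda_g(\pi)=0$. For the relation $\pi_0$ with a single class we have $\lambda_g(\pi_0)=0$, since $|\sigma_g|\leq\sigma_h$.

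Start the process at $J$. Along a subsequence, the distribution of the point of $\Pi$ nearest to $w_{J_n}$ converges to a distribution $p_J$, which does not depend on $g$. The martingale property gives
\begin{equation}\label{expansion}
\sigma_g(J)=\sum_{\pi\in\Pi\setminus\{\pi_0\}}p_J(\pi)\lambda_g(\pi).
\end{equation}
If $J$ is the path link then $p_J$ is not concentrated on $\pi_0$, because $\E\sigma_h(J_n)=1$. On the other hand $\sigma_g(J)=0$. So the $s_i+1$ numbers $\lambda_g(\pi)$ satisfy a non-trivial linear equation.

These numbers depend linearly on $g$. Taken over both classes they determine $g$, by (\ref{expansion}) and (\ref{chain}). Thus $\cD(h)$ spans a space $\Lambda$ of dimension at most $s_1+s_2$. The smallest face of $\cL$ containing $h$ is the compact set $\cL\cap(h+\Lambda)$. The theorems of Minkowski and Carath\'eodory, applied to this face, complete the proof.
\end{proof}

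For growing graphs we replace maximality by a quantitative condition.

\begin{proposition}\label{sequences} Let $\Gamma_n$ act on $G_n$, transitively on both classes, and put $L_n=d(P_1,G_n)$. Assume that $L_n\to\infty$ and $\log v(G_n)=O(L_n)$. Assume also that for some $\eta>0$, every $\Gamma_n$-invariant positive semidefinite kernel $w$ on either class with zero row sums satisfies
$$w(x,x')\leq\exp(-\eta L_n)\,w(x,x)\qquad(x\neq x').$$
Then every limit point of $h_{G_n}$ is primitive, and hence ergodic.
\end{proposition}

\begin{proof} Pass to a subsequence on which $h_{G_n}\to h$ and $\log v_i(G_n)/L_n\to\rho_i$ for $i=1,2$. The limit is regular, and $r_i(h)\leq\rho_i$ by (\ref{kernel}). Let $w=w_J$ for a link of class $i$. The kernel $w-\overline{w}$ is positive semidefinite and has zero row sums. Hence $w\leq\overline{w}+\exp(-\eta L_n)$ off the diagonal, and
$$\overline{w^2}/\overline{w}\leq \frac1{v_i(G_n)\,\overline{w}}+\overline{w}+\exp(-\eta L_n).$$
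Taking logarithms and passing to the limit, we obtain
$$\sigma_h(J\circ J)-\sigma_h(J)\geq\min\bigl(\rho_i-\sigma_h(J),\,\sigma_h(J),\,\eta\bigr).$$
This proves primitivity.
\end{proof}

\section{A counting lemma}

The next theorem bounds the deviation of a subgraph count from its random value by a fixed power of the deviation of $K_{k,k}$. The exponents do not depend on the edge density, which is what allows us to pass to $\cL$.

\begin{theorem}\label{counting} Let $k\geq2$, let $G$ have edge density $p>0$, and define $\kappa$ by $t(K_{k,k},G)=p^{k^2}\exp(\kappa)$. Then $\kappa\geq0$, and every graph $H$ of maximum degree less than $k$ satisfies
$$-2k\,v_1(H)\,\kappa\ \leq\ \log\frac{t(H,G)}{p^{e(H)}}\ \leq\ \frac{e(H)}{k^2}\,\kappa.$$
\end{theorem}

The upper bound is a standard consequence of Finner's inequality \cite{Fi}. For the lower bound we begin with the dependent random choice distribution that underlies \cite{CFS,LS}, in which one class of $H$ is placed in the neighborhood of an auxiliary vertex. We then remove the cost of this vertex by resampling.

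\begin{proof} We may assume that $H$ is non-empty and has no isolated vertices. Put $A=V_1(H)$, $B=V_2(H)$, $n=|A|$ and $L=-\log p$. Let $N(z)$ and $d_z$ be the neighborhood and the degree of a vertex $z$ of $H$. For $y_1,\dots,y_j\in V_2(G)$ let $\nu(y_1,\dots,y_j)$ be $p^{-j}$ times the proportion of their common neighbors in $V_1(G)$. Jensen's inequality, applied once to each class, gives
\begin{equation}\label{bicliques}
\log\bigl(t(K_{l,j},G)/p^{lj}\bigr)\leq lj\kappa/k^2\qquad(1\leq l,j\leq k).
\end{equation}
In particular $\kappa\geq0$, and $\log\E\,\nu(y_1,\dots,y_j)^k\leq j\kappa/k$ for independent uniform $y_1,\dots,y_j$. Now $t(H,G)/p^{e(H)}=\E\prod_{a\in A}\nu(y_{N(a)})$, and each variable occurs in at most $k$ factors. By Finner's inequality this expectation is at most the product of the $L^k$ norms of the factors. This proves the upper bound.

For the lower bound let $D(\cdot)$ denote relative entropy with respect to the uniform distribution, and put $D(Z|Z')=D(Z,Z')-D(Z')$. Extra conditioning can only increase $D$. We also use the variational inequality
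$$\E f(Z)\leq D(Z)+\log\E_{\rm unif}\exp(f).$$
Let $(X,Y)$ be a uniform edge of $G$, so that $D(X,Y)=L$. The density of $Y$ is $\nu(y)$, so $(k-1)D(Y)\leq\log\E\,\nu(y)^k\leq\kappa/k$. By symmetry, both $D(X)$ and $D(Y)$ are at most $\kappa/k$.

Let $Y_0$ be distributed as $Y$, and let $X_a$ $(a\in A)$ be independent uniform neighbors of $Y_0$. Given these, choose $Y_b$ $(b\in B)$ independently, each from the conditional distribution of $Y_0$ given $X_{N(b)}$. Then
$$D(Y_b|X_{N(b)})\leq D(Y_0,X_{N(b)})=D(Y)+d_b(L-D(Y))\leq d_bL.$$
In the same way $D(Y_0,X_A)\leq nL$, and so $D(Y_0,X_A,Y_B)\leq(n+e(H))L$. Put
$$Z_a=(Y_0,Y_{N(a)}),\qquad \gamma_a=(d_a+1)L-D(X_a|Z_a).$$
Since $D(X_A|Y_0,Y_B)\geq\sum_aD(X_a|Z_a)$, we get
\begin{equation}\label{gain}
D(Y_0,Y_B)\leq\sum_{a\in A}\gamma_a.
\end{equation}
The vertex $X_a$ is a common neighbor of the $d_a+1\leq k$ vertices in $Z_a$. Therefore
\begin{equation}\label{gainbound}
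\gamma_a\leq\E\log\nu(Z_a)\leq(D(Z_a)+\kappa)/k.
\end{equation}
Each $b\in B$ lies in at most $k-1$ of the sets $N(a)$. Shearer's inequality \cite{CGFS}, applied conditionally on $Y_0$, yields
\begin{equation}\label{shearer}
\sum_{a\in A}D(Z_a)\leq nD(Y_0)+(k-1)D(Y_B|Y_0).
\end{equation}
Combining (\ref{gain}), (\ref{gainbound}) and (\ref{shearer}) gives $D(Y_B|Y_0)\leq n(D(Y_0)+\kappa)\leq2n\kappa$. Substituting this into (\ref{shearer}), we find that
\begin{equation}\label{total}
\sum_{a\in A}D(Z_a)\leq(2k-1)n\kappa.
\end{equation}

Now keep $Y_B$ and choose $X'_a$ $(a\in A)$ independently, each from the conditional distribution of $X_a$ given $Y_{N(a)}$. The pair $(X'_A,Y_B)$ is a random homomorphism from $H$ to $G$. Hence
$$d(H,G)\leq D(X'_A,Y_B)=D(Y_B)+\sum_{a\in A}D(X_a|Y_{N(a)}).$$
By the chain rule and $D(Y_0|X_a,Y_{N(a)})\geq D(Y_0|X_a)=L-D(X)$, we have
\begin{align*}
D(X_a|Y_{N(a)})&=D(X_a|Z_a)+D(Y_0|Y_{N(a)})-D(Y_0|X_a,Y_{N(a)})\\
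&\leq d_aL-\gamma_a+D(Z_a)+D(X).
\end{align*}
Sum over $a$ and use (\ref{gain}) and (\ref{total}). The result is $d(H,G)\leq e(H)L+2kn\kappa$.
\end{proof}

\begin{corollary}\label{forcing} If $h\in\cL$ and $h(K_{k,k})=k^2$, then $h(H)=e(H)$ for every graph $H$ of maximum degree less than $k$. The element $e\in\cL$ is ergodic.
\end{corollary}

\begin{proof} Divide the inequalities of theorem \ref{counting} by $d(P_1,G)$ and pass to the limit. This gives the first statement. The inequality $h(K_{k,k})\leq k^2$ holds on $\cL$ and is an equality for $e$. So it is an equality for $e+g$ for every $g\in\cD(e)$ and every $k$, and the first statement gives $g=0$.
\end{proof}

\section{Quasi-randomness}

Let $0<\beta\leq1$ and $0<\alpha<1$. Take a random graph with classes of sizes $\lceil n^\alpha\rceil$ and $\lceil n^{1-\alpha}\rceil$ and edge probability $n^{\beta-1}$. By \cite[Theorem 3]{Sz} it converges in probability to an element $R=R(\beta,\alpha)$ of $\cL$, which is given as follows. If $\beta=1$ then $R=e$. Otherwise put $\rho_1=\alpha/(1-\beta)$ and $\rho_2=(1-\alpha)/(1-\beta)$. Then
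\begin{equation}\label{R}
R(H)=\min_Q\Bigl(e(Q)+\sum_{i=1}^2\rho_i\bigl(v_i(H)-v_i(Q)\bigr)\Bigr),
\end{equation}
where $Q$ runs through the {\bf quotients} of $H$, that is, its images under homomorphisms that are surjective on vertices and on edges.

\begin{theorem}\label{random} The element $R(\beta,\alpha)$ is ergodic if and only if $\beta\geq\max(\alpha,1-\alpha)$.
\end{theorem}

For $\beta<1$ this condition says that $\rho_1,\rho_2\geq1$. The main case is covered by the next lemma.

\begin{lemma}\label{Rprimitive} If $\rho_1,\rho_2>1$ then $R$ is primitive.
\end{lemma}

\begin{proof} Put $\delta(Q)=\rho_1v_1(Q)+\rho_2v_2(Q)-e(Q)$, and let $M(H)$ be the maximum of $\delta$ over the quotients of $H$. Then $R(H)=\rho_1v_1(H)+\rho_2v_2(H)-M(H)$.

Let $Q$ be a quotient of a union $F_1\cup F_2$. Let $Q_1,Q_2$ be the images of $F_1,F_2$, and let $B$ consist of their common vertices and common edges. Then
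\begin{equation}\label{modular}
\delta(Q)=\delta(Q_1)+\delta(Q_2)-\delta(B).
\end{equation}
If $B$ has an edge, let $Q_2/B$ be obtained from $Q_2$ by contracting each class of $B$ to a single vertex. This removes $v_i(B)-1$ vertices from class $i$ and at least $e(B)-1$ edges. Hence in this case
\begin{equation}\label{contract}
\delta(Q)\leq\delta(Q_1)+\delta(Q_2/B)-(\rho_1+\rho_2-1).
\end{equation}

Consider first a quotient $Q$ of $F_1\vee F_2$, with root in class $i$. We claim that $\delta(Q)\leq M(F_1)+M(F_2)-\rho_i$. If $B$ has no edge then $\delta(B)\geq\rho_i$ and the claim follows from (\ref{modular}). Otherwise it follows from (\ref{contract}). The bound is attained by gluing optimal quotients at their roots. So $M(F_1\vee F_2)=M(F_1)+M(F_2)-\rho_i$, which means that $R$ is regular.

Next let $J$ be a link of class $i$. Write $\sigma=\sigma_R(J)$, $M=M(H_J)$ and $M^\circ=M(H_J^\circ)$, so that $\sigma=\rho_i-M+M^\circ$. Every quotient of $H_J^\circ$ is a quotient of $H_J$, so $\sigma\leq\rho_i$. Thus $r_i(R)\leq\rho_i$. By (\ref{ident}) and regularity we have $M(H^\circ_{J\circ J})=2M^\circ-\rho_i$, and therefore
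$$\sigma_R(J\circ J)-\sigma=M+M^\circ-\rho_i-M(H_{J\circ J}).$$
The graph $H_{J\circ J}$ is the union of two copies of $H_J$ sharing their terminals. Let $Q$ be an optimal quotient of it. There are three cases.
\begin{enumerate}
\item The terminals have the same image. Then $\delta(Q)\leq2M^\circ-\rho_i$.
\item The terminals have different images and $B$ has no edge. Then $\delta(B)\geq2\rho_i$, so $\delta(Q)\leq2M-2\rho_i$ by (\ref{modular}).
\item The graph $B$ has an edge. Then $Q_2/B$ is a quotient of $H_J^\circ$, so $\delta(Q)\leq M+M^\circ-(\rho_1+\rho_2-1)$ by (\ref{contract}).
\end{enumerate}
The three cases give the three terms in
$$\sigma_R(J\circ J)-\sigma\geq\min(\rho_i-\sigma,\ \sigma,\ \rho_{3-i}-1),$$
which proves primitivity.
\end{proof}

\begin{proof}[Proof of theorem \ref{random}] The case $\beta=1$ is in corollary \ref{forcing}. The case $\rho_1,\rho_2>1$ follows from lemma \ref{Rprimitive} and theorem \ref{criterion}. By symmetry we may now assume that $\rho_1\leq1$ and $\rho_1\leq\rho_2$.

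Let $f(H)$ be the number of edges in a spanning forest of $H$, and let $n_i(H)$ be the number of non-isolated vertices in $V_i(H)$. We have $f=h_G$ for the perfect matching $G=\mathcal{G}(\mathbb{Z}_2,1,1)$, so $f$ is ergodic by theorem \ref{finite}. We have $n_i=h_G$ when $G$ consists of an edge and an isolated vertex in class $i$. Put $\tau_i=\min(\rho_i,1)$. We claim that
\begin{equation}\label{mixture}
R=(\tau_1+\tau_2-1)f+(1-\tau_2)n_1+(1-\tau_1)n_2.
\end{equation}
It is enough to check this for a connected graph $H$ with at least one edge. A quotient $Q$ of $H$ is connected, so $e(Q)\geq v(Q)-1$. The expression in (\ref{R}) is therefore at least
$$\sum_i\tau_iv_i(H)+\sum_i(1-\tau_i)v_i(Q)-1\ \geq\ \sum_i\tau_iv_i(H)-(\tau_1+\tau_2-1).$$
This is the value of the right side of (\ref{mixture}). It is attained by contracting $V_1(H)$ to one vertex and, if $\rho_2<1$, doing the same with $V_2(H)$.

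If $\rho_1=1$ then (\ref{mixture}) says that $R=f$, which is ergodic. If $\rho_1<1$ then it is a convex combination in which both $f$ and $n_2$ have positive weight, since $\rho_1+\rho_2>1$. As $f\neq n_2$, the element $R$ is not ergodic.
\end{proof}

We turn to the four-cycle $C_4=K_{2,2}$.

\begin{proposition}\label{fourcycle} Let $h$ be a limit point of the point-plane incidence graphs of $PG(3,q)$ as $q\to\infty$. Then $h$ is ergodic and $h(C_4)=4$, but $h$ is not in the closed convex hull of the elements $R(\beta,\alpha)$.
\end{proposition}

\begin{proof} The edge density is $(1+o(1))/q$, both classes have $(1+o(1))q^3$ vertices, and $PGL_4(q)$ is doubly transitive on each of them. An invariant kernel with zero row sums and non-negative diagonal is therefore non-positive off the diagonal. So $h$ is ergodic by proposition \ref{sequences}.

Two distinct planes meet in a line. Hence $t(K_{j,2},G)=\Theta(q^{-2j}+q^{-3-j})$, and by duality the same holds for $K_{2,j}$. Three random planes contain a common line with probability $\Omega(q^{-2})$, so $t(K_{3,3},G)=\Omega(q^{-8})$. Writing $\ell=e-h$, we get $\ell(C_4)=\ell(K_{2,3})=\ell(K_{3,2})=0$ and $\ell(K_{3,3})\geq1$.

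Now let $\ell=e-R(\beta,\alpha)$ with $\beta<1$. By (\ref{R}) we have $\ell(K_{2,3})\geq\max(0,3-\rho_1)$ and $\ell(K_{3,2})\geq\max(0,3-\rho_2)$. Consequently
$$\ell(K_{3,3})=\max_{a,b\in\{0,1,2\}}\bigl(a(3-\rho_1)+b(3-\rho_2)-ab\bigr)\leq2\ell(K_{2,3})+2\ell(K_{3,2}).$$
The resulting linear inequality also holds for $\beta=1$, and it separates $h$ from the elements $R(\beta,\alpha)$.
\end{proof}

\section{Generic limits and ergodic decomposition}

The two theorems of this chapter have classical counterparts for Minkowski addition. Three dimensional polytopes with triangular faces are indecomposable \cite{Sh} and dense among convex bodies, and a regular hexagon is both a sum of two triangles and a sum of three segments. To bring such phenomena into $\cL$ we use disjoint unions of host graphs, which turn logarithmic densities into maxima. This operation was also exploited in \cite{BR}.

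For a graph $F$ let $F^+$ be obtained by adding two adjacent root vertices, one to each class, and joining each of them to all vertices of $F$ in the opposite class. Let $t_F(x,y)$ be the density of the remaining edges of $F^+$ when the roots are mapped to $x$ and $y$. For every graph or weighted graph $U$,
\begin{equation}\label{plus}
t((NF)^+,U)=\E_{x,y}\,U(x,y)\,t_F(x,y)^N.
\end{equation}
So $h((NF)^+)$ is a non-negative concave function of $N$ for every $h\in\cL$, and we can define
$$\phi_h(F)=\lim_{N\to\infty}h((NF)^+)/N.$$
This depends linearly on $h$ and extends to the cone generated by $\cL$. It is monotone under adding edges to $F$, and it is at least $h(F)$. The Cauchy--Schwarz inequality in (\ref{plus}) shows that it is superadditive:
$$\phi_h(F+F')\geq\phi_h(F)+\phi_h(F').$$
In particular, if $\phi_{h'+h''}$ is additive on a family of graphs closed under disjoint unions, then so are $\phi_{h'}$ and $\phi_{h''}$.

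Let $\mathcal{M}$ be such a family. We call $K\in\mathcal{M}$ {\bf absorbing} if for every graph $F$ we have $F+nK\in\mathcal{M}$ for all large $n$. If $\phi$ is additive on $\mathcal{M}$ and $K$ is absorbing, then
$$\phi^K(F)=\phi(F+nK)-n\phi(K)$$
does not depend on $n$ once $n$ is large. It is the unique additive function on all graphs that agrees with $\phi$ on $\mathcal{M}$. If $\phi$ is superadditive then $\phi^K\geq\phi$, and if $\phi$ is monotone under adding edges then so is $\phi^K$.

\begin{theorem}\label{dense} The ergodic elements form a dense $G_\delta$ subset of $\cL$.
\end{theorem}

\begin{proof} For a graph $H$ and $\epsilon>0$ let $\mathcal{U}(H,\epsilon)$ be the set of $h\in\cL$ such that $|g(H)|<\epsilon$ for all $g\in\cD(h)$. This set is open, because $\cL$ is compact. The ergodic elements form the intersection of the countably many sets $\mathcal{U}(H,1/m)$. By Baire's theorem it is enough to show that each $h_G$ is in the closure of $\mathcal{U}(H,\epsilon)$.

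For small $\mu>0$ we construct a weighted graph $U$ on the classes $V_i(G)\cup\{z_i,b_i\}$. The vertex $b_i$ has probability $\mu$, the vertex $z_i$ has probability $\mu^3$, and the remaining probability is spread uniformly on $V_i(G)$. The edges of $G$ get weight $1-\mu$. The pairs $(z_1,z_2)$ and $(b_1,b_2)$ get weight $1$, and so do all pairs joining some $z_i$ to the opposite class of $G$. All other pairs get weight $0$. Put $h=h_U$ and $L=d(P_1,U)$. Clearly $h\to h_G$ as $\mu\to0$. We show that $h\in\mathcal{U}(H,\epsilon)$ for small $\mu$.

Among the pairs $(x,y)\neq(b_1,b_2)$ of positive weight, $t_F(x,y)$ is largest at $(z_1,z_2)$. By (\ref{plus}) we therefore have $\phi_h=\min(A,B)$, where
$$A(F)=-\log t_F(z_1,z_2)/L,\qquad B(F)=v(F)\log(1/\mu)/L.$$
Both functions are additive. For a fixed non-empty graph $F$ we have $A(F)\to h_G(F)$ and $B(F)\to\infty$ as $\mu\to0$. In particular $A(P_1)<B(P_1)$ for small $\mu$.

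On the other hand, $A(K)>B(K)$ for $K=K_{k,k}$ if $\mu<1/16$ and $k$ is large in terms of $\mu$. Indeed, in $t_K(z_1,z_2)$ each vertex of $K$ is mapped to $G$ or to some $z_i$. Either at least $k/6$ vertices of each class are mapped to $G$, or at least $5k/6$ vertices are mapped to some $z_i$. Hence
$$t_K(z_1,z_2)\leq4^k\max\bigl((1-\mu)^{k^2/36},\mu^{5k/2}\bigr)<\mu^{2k}.$$

Let $g\in\cD(h)$ and put $h'=h+g$, $h''=h-g$. The function $\phi_{h'}$ is additive on the family $\{A\leq B\}$, where $P_1$ is absorbing, and on the family $\{A\geq B\}$, where $K$ is absorbing. Let $A'$ and $B'$ be the two additive extensions, and define $A''$ and $B''$ from $h''$ in the same way. Then $A'+A''=2A$ and $B'+B''=2B$.

Since $A',B'\geq\phi_{h'}$, the inequality $A(F)\leq B(F)$ implies $A'(F)\leq B'(F)$, and $A(F)\geq B(F)$ implies $A'(F)\geq B'(F)$. Apply this to the graphs $aF+bF'$, where $B-A$ is positive on $F$ and negative on $F'$. Let $a/b$ approach, from either side, the ratio at which $B-A$ vanishes. It follows that
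$$B'-A'=c\,(B-A)$$
for a constant $c\geq0$. The same argument for $h''$ shows that $c\leq2$.

Adding edges to $F$ cannot decrease $B'(F)$ or $B''(F)$, and it leaves their sum unchanged. So $B'(F)$ depends only on $v_1(F)$ and $v_2(F)$. We conclude that
$$A'=cA+\omega,$$
where $\omega=B'-cB$ depends only on the sizes of the two classes.

Fix a non-empty graph $F$ and let $\mu\to0$. The following error terms are uniform in $g$. For small $\mu$ we have $A'(F)=\phi_{h'}(F)\geq h'(F)$, and similarly $A''(F)\geq h''(F)$. The two differences add up to $2(A(F)-h(F))=o(1)$. Therefore
$$h'(F)=c\,h(F)+\omega(F)+o(1).$$
Applying this to the graph without edges on the vertex set of $F$, we see that $\omega(F)=o(1)$. The choice $F=P_1$ now gives $c=1+o(1)$. Finally, the choice $F=H$ gives $g(H)=o(1)$, as required.
\end{proof}

\begin{theorem}\label{notsimplex} Every element of $\cL$ is the barycenter of a probability measure on the ergodic elements. For some elements this measure is not unique.
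\end{theorem}

\begin{proof} Existence is Choquet's theorem \cite{Ph}. For the second statement let $\mathcal{C}$ be the cone generated by $\cL$. In the following formulas we specify elements of $\mathcal{C}$ by their values on connected graphs with at least one edge. The three functions $a=v_1$, $b=v_2$, $c=e/4$, and their sums, are of the form $d(\cdot,U)$ for weighted graphs $U$. Given weighted graphs $U_1,\dots,U_m$, let $U^{(n)}$ be the disjoint union of their $n$-th tensor powers, each with probability $1/m$ in both classes. For connected $H$ we have
$$t(H,U^{(n)})=m^{-v(H)}\sum_jt(H,U_j)^n,$$
so $d(H,U^{(n)})/n\to\min_jd(H,U_j)$. Thus all five terms of the identity
\begin{equation}\label{hexagon}
\min(a,b,c)+\min(a+b,a+c,b+c)=\min(a,b)+\min(a,c)+\min(b,c)
\end{equation}
belong to $\mathcal{C}$.

Suppose that representing measures are unique. Then the measures representing the two sides of (\ref{hexagon}) are equal. Hence the measure of $f=\min(a,b,c)$ is a sum of three measures, each dominated by the measure of one term on the right. Taking barycenters, we get $f=f_{ab}+f_{ac}+f_{bc}$, where $f_{xy}$, $f-f_{xy}$ and $\min(x,y)-f_{xy}$ all belong to $\mathcal{C}$.

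The graphs $(NF)^+$ are connected. So the operation $\phi$ turns $f$ and $\min(x,y)$ into the corresponding minima of the additive functions
$$\tilde a=v_1,\qquad \tilde b=v_2,\qquad \tilde c=(e+v)/4.$$
All six strict orderings of these functions occur: take graphs with classes of sizes $5$ and $6$, in either order, and with $0$, $11$ or $30$ edges.

Let $\{x,y,z\}=\{a,b,c\}$. The function $\phi=\phi_{f_{xy}}$ is additive on each of the families
$$\mathcal{M}_1=\{\tilde x\leq\tilde y\},\qquad\mathcal{M}_2=\{\tilde y\leq\tilde x\},\qquad\mathcal{M}_3=\{\tilde z\leq\min(\tilde x,\tilde y)\}.$$
A graph with $\tilde z<\tilde x<\tilde y$ is absorbing for both $\mathcal{M}_1$ and $\mathcal{M}_3$, so the additive extensions of $\phi$ from these two families coincide. The same holds for $\mathcal{M}_2$ and $\mathcal{M}_3$. Since $\mathcal{M}_1\cup\mathcal{M}_2$ contains every graph, $\phi$ is additive everywhere. Summing over the three pairs, we find that $\min(\tilde a,\tilde b,\tilde c)$ is additive. This fails for two graphs with different strict minimizers, a contradiction.
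\end{proof}

\section{Examples}

\noindent{\bf Finite ergodic graphs}~Theorem \ref{finite} applies with $s_1=s_2=0$ to the cycle of length $2p$ for an odd prime $p$, to $K_{n,n}$ minus a perfect matching for $n\geq2$, and to the point-hyperplane incidence graph of $PG(d,q)$ for $d\geq2$. Each of these finite graphs is an extreme point of the whole limit space.

\medskip

\noindent{\bf Simple groups}~Fix $d\geq2$ and $\epsilon>0$, and let $\Gamma=PSL_d(q)$. Let $S$ be a non-empty union of conjugacy classes with $|S|\leq|\Gamma|^{1-\epsilon}$. Join $x$ to $y$, in two copies of $\Gamma$, if $xy^{-1}\in S$. The group $\Gamma\times\Gamma$ acts on this graph. An invariant positive semidefinite kernel with zero row sums is a non-negative combination of the kernels $\chi(xy^{-1})$, where $\chi$ runs through the non-trivial irreducible characters. Gluck \cite{Gl} proved that $|\chi(x)|\leq Cq^{-1/2}\chi(1)$ for these characters and all $x\neq1$. By proposition \ref{sequences}, every limit point of these graphs as $q\to\infty$ is ergodic.

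\medskip

\noindent{\bf Multiplicative subgroups}~Let $p$ be a prime and let $S\leq\mathbb{F}_p^*$ satisfy $p^\epsilon\leq|S|\leq p^{1-\epsilon}$. Join $x$ to $y$ if $x-y\in S$. The group $\mathbb{F}_p\rtimes S$ acts on this graph, and the kernels in proposition \ref{sequences} are non-negative combinations of the sums $\sum_{s\in S}\exp(2\pi i\xi s(x-y)/p)$ with $\xi\neq0$. By the theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}, for $x\neq y$ and large $p$ these sums have absolute value at most $p^{-\delta}|S|$, where $\delta>0$ depends only on $\epsilon$. So again every limit point as $p\to\infty$ is ergodic.

\section{Concluding remarks}

The degree condition in corollary \ref{forcing} is within one of being optimal. For $\rho_1=\rho_2=k$, formula (\ref{R}) gives $R(K_{k,k})=k^2$, while $R(K_{2,k+1})\leq2k+1<e(K_{2,k+1})$.

\begin{question} Does $h(K_{k,k})=k^2$ imply $h(H)=e(H)$ for all graphs $H$ of maximum degree $k$?
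\end{question}

The perturbation in the proof of theorem \ref{dense} is very far from transitive. It therefore says nothing about the closure $\cL^*$ of the edge-vertex transitive graphs, which is also the space of Szegedy's information theoretic limits \cite[Theorem 2]{Sz}.

\begin{question} Are the ergodic elements that belong to $\cL^*$ dense in $\cL^*$?
\end{question}

\end{document}
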